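\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,enumitem,fullpage}

\newcommand{\e}{\mathbf{e}}
\newcommand{\g}{\mathbf{g}}
\newcommand{\Gf}{\mathbf{G}}
\newcommand{\Hf}{\mathbf{H}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\bE}{\mathbf{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\fl}{\mathfrak{f}}
\newcommand{\Y}{\mathsf{Y}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\nn}{\mathbf{n}}
\newcommand{\eps}{\varepsilon}
\newcommand{\xm}{\xi_{\max}}
\newcommand{\av}[1]{\langle #1\rangle}

\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{prop}{Proposition}[section]
\setlist[enumerate]{label=(\alph*)}

\title{On the largest eigenvalue of a random matrix model with rank one external source: uniform approximation at the optimal rate}
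\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study the $\beta$-ensemble with a regular analytic potential and an external source of rank one. For $\beta=2$, Baik and Wang found the limit laws of the largest eigenvalue below, at and above the critical source. For every $\beta>0$ and every such potential that is convex to the right of the support, we show that, after an explicit change of variables, the distribution function is within $O(n^{-1/3})$ of the Bloemendal--Vir\'ag distribution, uniformly in the source through the whole transition. We find the first correction in the critical window, which shows that the rate is optimal. For non-convex potentials we obtain rates for the edge and outlier components of the law.
\end{abstract}

\section{Introduction and results}

\subsection{Introduction}

Let $\beta>0$ and $j\in\mathbb Z$ be fixed, and put $\theta=\beta/2$, $N=\theta n$ and $\nu=n-j$. Given a potential $V$ and a real number $a$, consider the probability measure
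\begin{equation}\label{eq:model}
\frac1Z\prod_{i<k}(\lambda_i-\lambda_k)^\beta\prod_{i=1}^\nu q_i^{\theta-1}e^{-N(V(\lambda_i)-aq_i\lambda_i)}\,d\lambda\,dq,
\qquad \lambda_1>\dots>\lambda_\nu,\quad q_i>0,\quad \sum_i q_i=1 .
\end{equation}
For $\beta=1,2,4$ it describes a $\nu\times\nu$ real symmetric, Hermitian or quaternionic Hermitian matrix with density proportional to $e^{-N\operatorname{Tr}(V(M)-\mathbf AM)}$, where $\mathbf A=\operatorname{diag}(a,0,\dots,0)$. The $\lambda_i$ are the eigenvalues, and the $q_i$ are the squared moduli of the first coordinates of the eigenvectors. For other $\beta$ it gives the rank one $\beta$-external source model of Wang \cite{W}. We are interested in $\xm=\lambda_1$.

In the Gaussian case $V(y)=y^2/2$, and in its Wishart analogue, $\xm$ undergoes the phase transition found by Baik, Ben Arous and P\'ech\'e \cite{BBP,P}. Bloemendal and Vir\'ag \cite{BV} identified the critical law of these models for all $\beta$; see also \cite{Mo}. For $\beta=2$ and general convex $V$, Baik and Wang \cite[Theorem 1.1]{BW} proved three limit theorems: a Tracy--Widom law for fixed subcritical $a$, a deformed law in a window of width $n^{-1/3}$, and a Gaussian law for fixed supercritical $a$. They also found the new transitions caused by non-convex potentials. Higher rank is treated in \cite{BW2,BBLP}, and the supercritical law for $\beta=1,4$ and one-cut polynomial $V$ in \cite{W}.

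The aim of this paper is to replace the three limit theorems by a single estimate, under the same assumptions on $V$ and for every $\beta>0$. There are two main points.
\begin{itemize}
\item One formula approximates the distribution function of $\xm$ with error $O(n^{-1/3})$, uniformly for $a$ in any half-line $(-\infty,A]$. In particular $a$ may approach the critical value at any speed. See Theorems \ref{thm:main} and \ref{thm:three}.
\item The exponent $1/3$ is optimal. In the critical window, if $V''$ does not vanish at the edge, no choice of centering and scaling improves it. See Theorem \ref{thm:sharp}.
\end{itemize}

The second point contrasts with the GOE and GUE without source, where suitable centering gives the rate $n^{-2/3}$ \cite{JM}. Edge universality without source, for general $V$ and $\beta$, is proved in \cite{BEY,KRV,BFG,Be}. For the spiked real Wishart model, an Edgeworth correction in the supercritical regime is given in \cite{YJ}. The idea that the critical law can serve as an approximation across regimes appears in the work of Bykhovskaya, Gorin and Sodin \cite{BGS} on signal plus noise models. We know of no earlier approximation with a rate that is uniform in the source for a general potential, even when $\beta=2$.

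Our proof uses loop equations, as in Johansson \cite{J}, and the diffusion of \cite{RRV,BV}. The link between the equation of \cite{BV} and Virasoro constraints is discussed by Rumanov \cite{Ru}, and Bourgade and Huang \cite{BH} use loop equations to characterize local limits.

\subsection{Assumptions on the potential}

As in \cite{BW}, $V$ is real analytic on $\R$, $V(y)/|y|\to\infty$ as $|y|\to\infty$, and $V$ is regular in the following sense. The equilibrium measure $\mu$ lives on a union $J$ of $d\ge1$ intervals. Its density is $\Psi=\frac1{2\pi i}R_+^{1/2}h$, where $R$ is the monic polynomial vanishing at the $2d$ endpoints and $h$ is analytic. Let $\g(y)=\int\log(y-y')\,d\mu(y')$. There is a constant $\ell$ such that $2\Re\g-V=\ell$ on $\bar J$. Regularity means that $h\ne0$ on $\bar J$ and that $2\Re\g-V<\ell$ on $\R\setminus\bar J$. Near $\bar J$ we have $V'-2\g'=hR^{1/2}$.

Let $\e$ be the right endpoint of $J$. Define $\gamma>0$ by $\pi\Psi(y)\sim\gamma^{3/2}\sqrt{\e-y}$ as $y\uparrow\e$; this constant is called $\beta$ in \cite{BW}. Following \cite{BW}, set
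\[
a_*=\tfrac12V'(\e)=\g'(\e),\qquad \Gf(t;a)=\g(t)-V(t)+at,\qquad \Hf(t;a)=-\g(t)+at+\ell .
\]
For $0<a<a_*$ let $c(a)>\e$ solve $\g'(c(a))=a$, and let $c(a)=\e$ for $a\ge a_*$.

\subsection{Statement of results: convex potentials}

Let $B$ be a standard Brownian motion and $\sigma=2/\sqrt\beta$. Let $F(x,w)=F_\beta(x,w)$ be the probability that the solution of
\begin{equation}\label{eq:riccati}
dp_\tau=(x+\tau-p_\tau^2)\,d\tau+\sigma\,dB_\tau,\qquad p_0=w,
\end{equation}
never reaches $-\infty$. By \cite[Theorem 1.7]{BV}, $F(\cdot,w)$ is the critical law of the spiked Gaussian $\beta$-ensemble, its limit $F(\cdot,\infty)$ is the Tracy--Widom($\beta$) distribution function, and
\begin{equation}\label{eq:BV}
\partial_xF+\theta^{-1}\partial_w^2F+(x-w^2)\partial_wF=0 .
\end{equation}
The function $F$ is smooth and nondecreasing in both variables. For $\beta=2$ it is the function $F_1(x;w)$ of \cite{BW}. We write $\Phi$ for the standard normal distribution function.

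Suppose that $V$ is convex on $(\e,\infty)$. For $0<a\le a_*$ put $\zeta(a)=c(a)$ and $\mathbf M(a)=\Hf(\zeta(a);a)$. For $a\ge a_*$ let $\zeta(a)$ be the maximizer of $\Gf(\cdot;a)$ on $[\e,\infty)$, which is the location of the outlier, and put $\mathbf M(a)=\Gf(\zeta(a);a)$. Then $\mathbf M'=\zeta$. With $D_\varphi(y,y')=(\varphi(y)-\varphi(y'))/(y-y')$, define
\[
\cP(a,y)=a^2-aV'(y)+\int D_{V'}(y,y')\,d\mu(y').
\]

\begin{lemma}\label{lem:XW}
There is $\eta>0$ such that the following hold.
\begin{enumerate}
\item For $a>0$, $\zeta(a)$ is the only zero of $\cP(a,\cdot)$ in $[\e-\eta,\infty)$, and $\kappa(a):=-a^{-1}\partial_y\cP(a,\zeta(a))$ is positive. In particular $\zeta$ is smooth.
\item The function $X$ defined for $t\ge\e$ by $\frac43X(t)^{3/2}=\Hf(t;a)-\Gf(t;a)$ continues analytically to $[\e-\eta,\e]$, with $X'>0$ and $X'(\e)=\gamma$. There is a unique smooth function $W(t,a)$ on $[\e-\eta,\infty)\times(0,\infty)$ with $\partial_aW>0$ and
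\begin{equation}\label{eq:cubic}
\tfrac13W^3-XW=\mathbf M(a)-\tfrac12\big(\Gf(t;a)+\Hf(t;a)\big).
\end{equation}
It satisfies $W(t,a_*/2)<0$ for $\e-\eta\le t\le\e$.
\item As $t\to\e$ and $\hat a:=a-a_*\to0$,
\begin{gather}
a\kappa(a)(\partial_aW)^2=X'(t)+O(|t-\e|+\hat a^2),\label{eq:omega}\\
W=\frac{\hat a}\gamma-\frac{V''(\e)}{4\gamma}\Big(t-\e+\frac{\hat a^2}{\gamma^3}\Big)+O\big(|\hat a|^3+|\hat a||t-\e|+|t-\e|^2\big).\label{eq:Wexp}
\end{gather}
\end{enumerate}
\end{lemma}

\begin{proof}
(a) The equilibrium condition gives $\cP=(a-V'/2)^2-\mathcal D$, where $\mathcal D=(V'/2-\g')^2$. Near $\e$ we have $\mathcal D=h^2R/4=\gamma^3(y-\e)+\cdots$. So $\cP>0$ just to the left of $\e$, and $\partial_y\cP(a_*,\e)=-\gamma^3$. For $y>\e$ we have $\cP=(a-\g')(a-V'+\g')$. The claim follows because $\g''<0$, $V''-\g''>0$, and both $\g'$ and $V'-\g'$ equal $a_*$ at $\e$.

(b) The statement on $X$ follows from $\Hf-\Gf=2\int_\e^t\sqrt{\mathcal D}$. The right side of \eqref{eq:cubic} has $a$-derivative $\zeta(a)-t$. For $t\le\e$ it is increasing in $a$, and the cubic is increasing in $W$. For $t>\e$ it has two nondegenerate critical points, $\g'(t)$ and $a_+(t):=V'(t)-\g'(t)$. Its critical values are $\pm\frac23X^{3/2}$, the same as those of the cubic. In both cases there is a unique continuous increasing solution $W$.

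Away from $(\e,a_*)$, this solution is smooth with $\partial_aW>0$, by the implicit function theorem and the Morse lemma. Near $(\e,a_*)$ we use the theorem of Chester, Friedman and Ursell \cite{CFU,L}: an analytic function with a critical point of exactly cubic order is reduced to $\frac13\tilde W^3-\tilde X(t)\tilde W+c_0(t)$ by an invertible change of variable that is also analytic in the parameter $t$. Comparing critical values for $t>\e$ gives $\tilde X=X$ and $c_0=0$, so $\tilde W=W$. The last claim holds by continuity.

(c) Put $\mathsf c=V''(\e)/(2\gamma^3)$. The equation $\cP(a,\zeta)=0$ gives
\[
\zeta-\e=\gamma^{-3}\hat a^2\big(1-2\mathsf c\hat a+O(\hat a^2)\big),\qquad
a\kappa=\mathcal D'(\zeta)+\big(a-\tfrac12V'(\zeta)\big)V''(\zeta)=\gamma^3\big(1+2\mathsf c\hat a+O(\hat a^2)\big).
\]
Since $\frac13W(\e,a)^3=\int_{a_*}^a(\zeta-\e)$, we get $W(\e,a)=\gamma^{-1}(\hat a-\frac12\mathsf c\hat a^2+\cdots)$. The terms linear in $\hat a$ therefore cancel in \eqref{eq:omega}. At $a=a_*$ the right side of \eqref{eq:cubic} is $\frac14V''(\e)(t-\e)^2+\cdots$, so $\partial_tW(\e,a_*)=-V''(\e)/(4\gamma)$.
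\end{proof}

The change of variables is
\begin{equation}\label{eq:xw}
x=n^{2/3}X(t),\qquad w=-n^{1/3}W(t,a),\qquad\text{with } w=+\infty\text{ if }a\le0 .
\end{equation}

\begin{thm}[uniform approximation]\label{thm:main}
Let $\beta>0$ and let $V$ be convex on $(\e,\infty)$. For every $A$ there is $C=C(V,\beta,j,A)$ such that
\[
\big|\PP(\xm\le t)-F_\beta(x,w)\big|\le Cn^{-1/3}
\]
for all large $n$, all $a\in(-\infty,A]$ and all $t\in[\e-\eta,A]$.
\end{thm}

To compare with \cite[Theorem 1.1]{BW}, write $a=a_*+\gamma\alpha n^{-1/3}$ and $\hat\xi=\gamma n^{2/3}(\xm-\e)$. Here $\alpha$ may depend on $n$ in any way.

\begin{thm}[the three regimes]\label{thm:three}
Under the same assumptions, the following hold uniformly in $T\in\R$ and $a\le A$.
\begin{enumerate}
\item For $\alpha\le-1$, $\ \PP(\hat\xi\le T)=F_\beta(T,\infty)+O(n^{-1/3}+|\alpha|^{-1})$.
\item For $\alpha$ in a compact set, $\ \PP(\hat\xi\le T)=F_\beta(T,-\alpha)+O(n^{-1/3})$.
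\item For $\alpha\ge1$, $\ \PP\big(\sqrt{N|\Gf''(\zeta(a))|}\,(\xm-\zeta(a))\le T\big)=\Phi(T)+O(\alpha^{-3/2})$.
\end{enumerate}
\end{thm}

For fixed $a$ the errors in (a) and (c) are $O(n^{-1/3})$ and $O(n^{-1/2})$.

\begin{thm}[first correction and optimality]\label{thm:sharp}
Under the same assumptions, fix $\alpha\in\R$.
\begin{enumerate}
\item There is a bounded sequence $\mathsf k_n$ such that, locally uniformly in $T$,
\[
\PP(\hat\xi\le T)=F+n^{-1/3}\Big(\mathsf k_n\,\partial_xF+\frac{V''(\e)}{4\gamma^2}(T+\alpha^2)\,\partial_wF\Big)+O(n^{-2/5}),
\]
where $F$ and its derivatives are evaluated at $(T,-\alpha)$. For $V(y)=y^2/2$ one can take $\mathsf k_n=j+\frac14+\frac1\beta$, and for $j\ge 0$ the error in Theorem \ref{thm:main} is then of exact order $n^{-1/3}$.
\item If $V''(\e)\neq0$, then
\[
\liminf_{n\to\infty}\ n^{1/3}\inf_{c_1>0,\,c_2\in\R}\ \sup_T\big|\PP(\hat\xi\le T)-F(c_1T+c_2,-\alpha)\big|>0 .
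\]
\end{enumerate}
\end{thm}

\subsection{Statement of results: non-convex potentials}

For general $V$, the critical value $\mathbf a_c\in(0,a_*]$ of \cite{BW} is the infimum of those $a>0$ for which $\Gf(t;a)>\Hf(c(a);a)$ at some $t>c(a)$. We use three facts from \cite[Lemma 1.2]{BW}. Such a $t$ exists for every $a>\mathbf a_c$. For $0<a<\mathbf a_c$ we have $\Gf(t;a)<\Hf(c(a);a)$ for all $t>c(a)$. If $a=\mathbf a_c<a_*$, equality holds at some $t>c(a)$.

Since $\g''(t)\to-\infty$ as $t\downarrow\e$, the function $\Gf$ is concave near $\e$. Using its local maximizer, we can define \eqref{eq:xw} for $t$ near $\e$ and for $a$ up to slightly above $a_*$.

\begin{thm}[non-convex potentials]\label{thm:nonconvex}
Let $\beta>0$.
\begin{enumerate}
\item For every small $\eta>0$ there is $\eta'>0$ such that, uniformly in $a\le a_*+\eta'$ and $|t-\e|\le\eta$,
\[
\PP(\xm\le t\mid\xm\le\e+\eta)=F_\beta(x,w)+O(n^{-1/3}).
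\]
If $a_0<\mathbf a_c$, the conditioning event has probability $1-O(e^{-cn})$ uniformly in $a\le a_0$. The same is true uniformly in $a\le a_*+\eta'$ if $\mathbf a_c=a_*$ and $\Gf(t;a_*)<\Gf(\e;a_*)$ for all $t>\e$.
\item Let $a_0\ge\mathbf a_c$ and $a=a_0+O(1/n)$. Let $t_*>c(a_0)$ maximize $\Gf(\cdot;a_0)$ on $[c(a_0),\infty)$, with $\Gf''(t_*)\ne0$. For small $\eta$, conditionally on $|\xm-t_*|\le\eta$, the law of $\sqrt{N|\Gf''(t_*)|}\,(\xm-t_*)$ is within $O(n^{-1/2})$ of the standard normal law in total variation. If $a_0>\mathbf a_c$ and $t_*$ is the only maximizer, the conditioning event has probability $1-O(e^{-cn})$.
\end{enumerate}
\end{thm}

This gives Theorems 1.2 and 1.3(a) of \cite{BW} for all $\beta$, with rates. At the jump transitions of \cite{BW} it describes the components of the limiting mixture. We do not evaluate the weights of the mixture, and we do not treat degenerate maximizers.

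Section \ref{sec:outline} contains the exact identities and the plan of the proof. In Section \ref{sec:pde} we derive an approximate form of \eqref{eq:BV} for finite $n$. Theorems \ref{thm:main}--\ref{thm:sharp} are proved in Section \ref{sec:convex}, and Theorem \ref{thm:nonconvex} in Section \ref{sec:nonconvex}. Auxiliary estimates are proved in Section \ref{sec:aux}, which uses no result of Sections \ref{sec:pde}--\ref{sec:nonconvex}.

\section{Outline of the proof}\label{sec:outline}

Constants $C,c>0$ may change from line to line. A quantity is \emph{negligible} if it is $O(n^{-k})$ for every $k$. We put $\eps=n^{-1/3}$ and $L=\eps^{-1/10}$, and write
\[
\av\varphi=\sum_iq_i\varphi(\lambda_i),\qquad m=\sum_iq_i\lambda_i,\qquad z=m+\frac{\nu}{na},\qquad \fl(\varphi)=\sum_i\varphi(\lambda_i)-n\int\varphi\,d\mu .
\]
Let $1_t$ be the indicator of $\{\lambda_1\le t\}$, and let $\E[Y\delta_t]=\partial_t\E[Y1_t]$. For $a>0$ and smooth $\varphi,\psi$ define
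\begin{gather*}
\mathcal T_\varphi(a,y)=\varphi(y)-\frac1a\int D_\varphi(y,y')\,d\mu(y'),\qquad \Xi\psi(y)=V'(y)\psi(y)-2\int D_\psi(y,y')\,d\mu(y'),\\
aY_1^\varphi=\theta\,\fl(D_\varphi(z,\cdot))+\av{(\cdot-m)\partial_zD_\varphi(z,\cdot)},\qquad aY_2^\varphi=\av{(\cdot-m)D_\varphi(z,\cdot)} .
\end{gather*}
We omit the superscript when $\varphi=V'$.

\begin{lemma}\label{lem:id}
Let $a>0$, let $\chi$ be a smooth function of $m$, and let $\Theta$ be a smooth compactly supported function of $\lambda$. Then
\begin{align}
Na\,\E[q_i(z-\lambda_i)\chi\mid\lambda]&=\E[\theta\chi+q_i(\lambda_i-m)\chi'\mid\lambda],\label{eq:id1}\\
N\,\E[\av\varphi\chi\mid\lambda]&=\E[(N\mathcal T_\varphi(a,z)-Y_1^\varphi)\chi-Y_2^\varphi\chi'\mid\lambda],\label{eq:id2}\\
\E[\Theta q_1\chi\delta_t]&=\E\Big[\Theta\Big(\frac Na\cP(a,z)\chi+Y_1\chi+(1+Y_2)\chi'\Big)1_t\Big]+\E\Big[\chi1_t\sum_iq_i\partial_i\Theta\Big],\label{eq:id3}\\
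\psi(t)\E[\Theta\delta_t]&=\E\Big[\Theta\Big(-N\fl(\Xi\psi)+Na\av\psi+\theta(\fl\otimes\fl)(D_\psi)+(1-\theta)\sum_i\psi'(\lambda_i)\Big)1_t\Big]\notag\\
&\qquad+\E\Big[1_t\sum_i\psi(\lambda_i)\partial_i\Theta\Big].\label{eq:id4}
\end{align}
\end{lemma}

\begin{proof}
Let $\E_q$ denote the Dirichlet$(\theta,\dots,\theta)$ average, and let $\tilde\chi=e^{Nam}\chi$. Integration by parts in the Beta$(\theta,\theta)$ variable $q_i/(q_i+q_k)$ gives
\begin{equation}\label{eq:pair}
(\lambda_i-\lambda_k)\E_q[q_iq_k\tilde\chi']=\theta\,\E_q[(q_i-q_k)\tilde\chi].
\end{equation}
Summing over $k$ gives \eqref{eq:id1}. Replacing $\chi$ by $\chi D_\varphi(z,\lambda_i)$ in \eqref{eq:id1} and summing over $i$ gives \eqref{eq:id2}.

Let $\Pi=\prod_{i<k}(\lambda_i-\lambda_k)^\beta$. By \eqref{eq:pair},
\[
\sum_i\partial_i\big(\Pi\,\E_q[q_i\tilde\chi]\big)=\Pi\,\E_q\Big[\Big(\sum_iq_i^2+2\sum_{i<k}q_iq_k\Big)\tilde\chi'\Big]=\Pi\,\E_q[\tilde\chi'].
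\]
Apply the divergence theorem on $\{t\ge\lambda_1>\dots>\lambda_\nu\}$, noting that $\Pi$ vanishes on the diagonals. We obtain \eqref{eq:id3} with $N(a-\av{V'})\chi+\chi'$ in the large parentheses. Now use \eqref{eq:id2} and $a-\mathcal T_{V'}=\cP/a$. The same argument with the vector field $(\psi(\lambda_i))_i$ gives \eqref{eq:id4}. There the terms of order $n^2$ cancel, because $\iint D_\psi\,d\mu\,d\mu=\int\psi V'\,d\mu$.
\end{proof}

The source multiplies the density of $\lambda$ by $I(Na)$, where $I(s)=I(s;\lambda)=\E_qe^{sm}$.

\begin{lemma}\label{lem:I}
Let $0<s\le s'$.
\begin{enumerate}
\item $0\le\partial_i\log I(s)\le\min\{s,\,C_\beta/(\lambda_1-\lambda_i)\}$.
\item If $\lambda_1-\lambda_\nu\le2K$ and $s\le\nu\theta/(3K)$, then $\partial_i\log I(s)\le\theta/K$.
\item $s^{\nu\theta}e^{-s\lambda_1}I(s)\le\nu\,(s')^{\nu\theta}e^{-s'\lambda_1}I(s')$.
\end{enumerate}
\end{lemma}

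\begin{proof}
With $s=Na$ we have $\partial_i\log I=s\,\E[q_i\mid\lambda]$. Given the other weights, $y=q_i/(q_1+q_i)$ has the Beta$(\theta,\theta)$ law tilted by $e^{-ry}$, where $r=s(q_1+q_i)(\lambda_1-\lambda_i)$. The mean of $ry$ is continuous in $r$ and tends to $\theta$ as $r\to\infty$, so it is bounded. This proves (a).

Identity \eqref{eq:id1} with $\chi=1$ reads $\E[q_i(\nu\theta+s(m-\lambda_i))\mid\lambda]=\theta$, which gives (b). For $i=1$ it shows that $s^{\nu\theta}e^{-s\lambda_1}I_1(s)$ increases with $s$, where $I_1=\E_q[q_1e^{sm}]$. By \eqref{eq:pair} we have $I/\nu\le I_1\le I$, and (c) follows.
\end{proof}

Here is the plan. Let $f=\PP(\lambda_1\le t)$, $U=\E[q_1\delta_t]$ and $\bar z=\E z$. Differentiation in $a$ inserts the factor $N(z-\bar z)$. So \eqref{eq:id1} with $i=1$ and $\chi=1$ gives the exact relation
\begin{equation}\label{eq:exact}
\partial_tf=\frac a\theta\big(\partial_a+N(\bar z-t)\big)U .
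\end{equation}
For $V(y)=y^2/2$ one has $U=-\partial_af$, and \eqref{eq:exact} is a closed parabolic equation. For general $V$, the variable $z$ is within $O(N^{-1/2})$ of $\zeta(a)$, and \eqref{eq:id3} gives $U\approx-\kappa\,\partial_af$. We estimate the error using only macroscopic linear statistics. The change of variables \eqref{eq:xw} then turns \eqref{eq:exact} into a small perturbation of \eqref{eq:BV}. Hence $f$ is close to the survival probability of a perturbation of \eqref{eq:riccati}, which we compare with \eqref{eq:riccati} itself.

\section{An approximate equation for the distribution function}\label{sec:pde}

In this section and the next, $V$ is convex on $(\e,\infty)$.

\subsection{Fixing the filling numbers}\label{sec:fill}

We may assume $A>\max\{\e,a_*\}$. Choose $A'>A$ with $\zeta(A')\ge A+2+2/A'$, and then $K\ge A+2$ as in Lemma \ref{lem:conf}. Put
\[
a_-=\min\{a_*/2,\ \g'(A+1),\ 1/(4K)\},\qquad \cI=[a_-/2,A'].
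\]
Let $\delta>0$ be small. Let $O_1,\dots,O_d$ be the $3\delta$-neighborhoods of the intervals of $J$, with the rightmost one extended up to $K+1$. Take a smooth $\vartheta$ with values in $[0,1]$, supported in $\bigcup O_i$ and equal to $1$ within distance $2\delta$ of $J\cup[\e,K]$. Set
\[
\Theta=\prod_i\vartheta(\lambda_i),\qquad u=z-\zeta(a),\qquad \Lambda=\sup_\varphi|\fl(\varphi)|,\qquad \Y=1+\Lambda+Nu^2 .
\]
The supremum is over $\varphi$ supported in $[-K-2,K+2]$ with $\|\varphi\|_{C^8}\le1$. By Lemmas \ref{lem:conf} and \ref{lem:u}, uniformly in $a\in\cI$,
\begin{equation}\label{eq:apriori}
\PP(\Theta\ne1)\le Ce^{-cn},\qquad \E[\Theta e^{c\Y}]\le C .
\end{equation}

For $\nn=(n_1,\dots,n_d)$, let $\Theta_\nn$ be $\Theta$ times the indicator that each $O_i$ contains $n_i$ points. This is a smooth function. Put $\pi_\nn(a)=\E\Theta_\nn/\E\Theta$. Since $|n_i-n\mu(O_i)|\le C\Lambda$ on the support of $\Theta_\nn$, \eqref{eq:apriori} gives $\sum_\nn\pi_\nn^{1/2}\le C$. Hence
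\begin{equation}\label{eq:entropy}
\sum_\nn\pi_\nn(1-\log\pi_\nn)^k\le C_k,\qquad \sum_{\pi_\nn<n^{-2}}\pi_\nn\le C/n .
\end{equation}

Fix $a_0\in\cI$ and $\nn$ with $\pi_\nn(a_0)\ge n^{-2}$. Put
\[
Q=1-\log\pi_\nn(a_0)\le C\log n,\qquad \bE Y=\E[\Theta_\nn Y]/\E\Theta_\nn .
\]
We claim that for all $a\in\cI$,
\begin{equation}\label{eq:Q}
-\log\pi_\nn(a)\le CQ,\qquad \bE\Y^k\le C_kQ^k,\qquad N|\bE u|\le CQ .
\end{equation}
Let $l(a)=-\log\pi_\nn(a)$. By \eqref{eq:apriori} we have $\bE e^{c\Y}\le Ce^{l}$, so $\bE\Y^k\le C_k(1+l)^k$. Expand
\begin{equation}\label{eq:taylor}
a^{-1}\cP(a,z)=-\kappa(a)u+\kappa_2(a)u^2+O(u^3).
\end{equation}
Then \eqref{eq:id3} with $t=\infty$ and $\chi=1$ gives $N|\bE u|\le C(1+l)$ as long as $l\le\sqrt n$. In the same way $N|\E[\Theta u]|\le C$. Since $l'=N(\E[\Theta u]/\E\Theta-\bE u)$, Gronwall's inequality proves \eqref{eq:Q}. In particular, the terms containing $\partial_i\Theta_\nn$ in Lemma \ref{lem:id} remain negligible after division by $\E\Theta_\nn$.

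From now on
\[
f=\bE1_t,\qquad\rho=\partial_tf,\qquad U=\bE[q_1\delta_t],\qquad\bar z=\bE z .
\]
Relation \eqref{eq:exact} still holds, because \eqref{eq:id1} is conditional on $\lambda$. Integrating Lemma \ref{lem:I}(c) over $\{\lambda_1>t\}$ gives
\begin{equation}\label{eq:chernoff}
1-f(t,a)\le\nu\exp\Big(N\int_a^{a'}(\bar z(b)-t)\,db\Big)\qquad\text{for } a\le a' \text{ in }\cI .
\end{equation}

\subsection{The equation}

\begin{prop}\label{prop:pde}
On $[\e-\delta,A+1]\times\cI$ there is a function $\tilde f$ of class $C^{1,2}$ such that $|\tilde f-f|\le CQ^CN^{-1/2}$ and
\begin{equation}\label{eq:pde}
\Big|\partial_t\tilde f+\frac a\theta\big(\partial_a+N(\bar z-t)\big)(\kappa\,\partial_a\tilde f)\Big|\le C\Big(|\zeta-t|+\frac L{\sqrt N}\Big)|\partial_t\tilde f|+CQ^C\big(1+\sqrt N|\zeta-t|\big).
\end{equation}
Moreover, $N(\bar z-\zeta)$ differs by $O(Q^CN^{-1/2})$ from a function of $a$ with Lipschitz constant $O(Q)$.
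\end{prop}

\begin{proof}
Write $\cO(r)$ for a function $\phi(t,a)$ with $|\phi|+N^{-1/2}|\partial_a\phi|\le CQ^Cr$. Write $[Y]$ for the covariance of $Y$ and $1_t$ under $\bE$. If $|Y|+N^{-1/2}|\partial_aY|\le Cr\Y^C$, then $\bE Y$ and $[Y]$ are $\cO(r)$ by \eqref{eq:Q}, since differentiating the measure inserts $N(u-\bE u)$. For example, $u$, $Nu^3$ and $uY_1$ satisfy this condition with $r=N^{-1/2}$. We use \eqref{eq:id3} and \eqref{eq:id4} after subtracting $f$ times their versions at $t=\infty$. This replaces expectations by covariances.

\emph{Step 1.} Let $\varphi$ depend smoothly on $a$. By \eqref{eq:id2} with $\chi=1$,
\begin{equation}\label{eq:s1}
\bE\av\varphi=\mathcal T_\varphi(a,\zeta(a))+\cO(N^{-1/2}),\qquad[\av\varphi]=\cO(N^{-1/2}).
\end{equation}
Let $\varphi_a=D_{V'}(\zeta(a),\cdot)$, and take $\psi_a$ from Lemma \ref{lem:inv}. The filling numbers are fixed, so $\fl(\varphi_a)-\fl(\Xi\psi_a)$ is deterministic. Thus \eqref{eq:id4} and \eqref{eq:s1} give $[\fl(\varphi_a)]=-\psi_a(t)\rho/N+\cO(N^{-1/2})$. Inside $Y_1$ and $Y_2$ we may replace $z$ by $\zeta(a)$, and $m$ by $\zeta(a)-1/a$, at the cost of $\cO(N^{-1/2})$. With $\omega_1=\theta\psi_a(t)/a$ we obtain
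\[
[Y_1]=-\omega_1\rho/N+\cO(N^{-1/2}),\qquad[Y_2]=\cO(N^{-1/2}).
\]

\emph{Step 2.} Identity \eqref{eq:id3} with $\chi=1$ shows that $U=\cO(N^{1/2})$ and, at $t=\infty$, that $\bE u=\cO(N^{-1})$. Since $N[u]=\partial_af$, it also gives
\[
U=-\kappa\,\partial_af+\kappa_2N[u^2]-\omega_1\rho/N+\cO(N^{-1/2}).
\]
For $\chi=u$, the left side of \eqref{eq:id3} is $\bE[q_1u\delta_t]=N^{-1}\partial_aU+U\,\bE u$. Hence
\[
N^{-1}\partial_aU=-\kappa N[u^2]+\cO(N^{-1/2}).
\]
Define $\tilde f=f+\kappa_2U/(\kappa^2N)$. Then $\tilde f-f=\cO(N^{-1/2})$, and the last two displays combine to give
\[
\kappa\,\partial_a\tilde f=-U-\omega_1\rho/N+\cO(N^{-1/2}).
\]
Apply the operator in \eqref{eq:exact} to both sides. This gives
\begin{equation}\label{eq:s2}
\Big|\rho+\frac a\theta\big(\partial_a+N(\bar z-t)\big)(\kappa\,\partial_a\tilde f)\Big|\le C\Big(|\bar z-t|\rho+\frac{\rho+|\partial_a\rho|}N\Big)+CQ^C\big(1+\sqrt N|\bar z-t|\big).
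\end{equation}

\emph{Step 3.} Move $\lambda_1$ from $t$ to any point of $[t,t+1/N]$. This lowers the density \eqref{eq:model} by at most a constant factor, leaves $\Theta_\nn$ and its gradient unchanged, and changes $\Y$ by $O(1)$. Therefore $\bE[1_{\Y>L}\,\delta_t]\le CN\,\bE1_{\Y>L/2}$, which is negligible. For the same reason, the $t$-derivative of the last term in \eqref{eq:id3} is negligible. We have $\partial_a\rho=N\bE[(u-\bE u)\delta_t]$ and, up to a negligible term, $\partial_tU=\bE[(N\cP/a+Y_1)\delta_t]$. Hence
\[
|\partial_a\rho|+|\partial_tU|\le CL\sqrt N\rho+\text{negligible}.
\]
In particular $\partial_t\tilde f=\rho\,(1+O(LN^{-1/2}))$ up to a negligible term. Now \eqref{eq:s2} and $|\bar z-\zeta|\le CQ/N$ give \eqref{eq:pde}.

\emph{Step 4.} At $t=\infty$ the same identities give, up to errors $O(Q^CN^{-1/2})$,
\[
\kappa N\bE u=\kappa_2N\bE u^2+\bE Y_1,\quad\kappa N\bE u^2=1+\bE Y_2,\quad\bE\fl(\Xi\psi_a)=a\bE\av{\psi_a}+\frac{1-\theta}\theta\int\psi_a'\,d\mu .
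\]
Also $\fl(\varphi_a)-\fl(\Xi\psi_a)$ is a linear combination of the numbers $n_i-n\mu(O_i)=O(Q)$, with coefficients smooth in $a$. Together with \eqref{eq:s1}, this proves the last assertion.
\end{proof}

\section{When $V$ is convex}\label{sec:convex}

\subsection{Comparison with the diffusion}

We rewrite \eqref{eq:pde} in the variables \eqref{eq:xw}, writing $W_a,W_t$ for partial derivatives. Differentiating \eqref{eq:cubic} gives $\zeta-t=(W^2-X)W_a$. Put $\omega=a\kappa W_a^2$ and
\begin{equation}\label{eq:k}
\mathsf k(t,a)=-\frac1\omega\Big(W_t+\frac a\theta\,\partial_a(\kappa W_a)+a\kappa W_a\,n(\bar z-\zeta)\Big)=O(Q).
\end{equation}
The operator on the left of \eqref{eq:pde} equals
\[
\eps^{-2}\omega\Big(\frac{X'}\omega\,\partial_x+\frac1\theta\,\partial_w^2+(x-w^2+\eps\mathsf k)\,\partial_w\Big),
\]
and $X'/\omega=1+O(\eps^2(|x|+w^2))$ by \eqref{eq:omega}. So $S=(\partial_x+\theta^{-1}\partial_w^2+(x-w^2+\eps\mathsf k)\partial_w)\tilde f$ satisfies
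\[
|S|\le C\big(b|\partial_x\tilde f|+\eps b|\partial_w\tilde f|+r\big),\qquad b=\eps^2(|x|+w^2)+L\eps^{3/2},\quad r=Q^C\big(\eps^2+\eps^{5/2}|x-w^2|\big).
\]
Note that $b\le C$. Let $\mathbf v=(b\,\partial_x\tilde f,\eps b\,\partial_w\tilde f,r)$. The vector $S\mathbf v/|\mathbf v|^2$ is continuous and bounded, and its scalar product with $\mathbf v$ is $S$. Hence there are continuous functions $e_1=O(b)$, $e_2=\eps\mathsf k+O(\eps b)$ and $e_3=O(r)$ such that
\[
(1+e_1)\partial_x\tilde f+\theta^{-1}\partial_w^2\tilde f+(x-w^2+e_2)\partial_w\tilde f=e_3 .
\]

Let $(y_\tau,p_\tau)$ be a weak solution of
\begin{equation}\label{eq:sde}
dy=(1+e_1(y,p))\,d\tau,\qquad dp=(y-p^2+e_2(y,p))\,d\tau+\sigma\,dB,\qquad(y_0,p_0)=(x,w),
\end{equation}
run until it leaves the domain of $\tilde f$. By It\^o's formula, $\tilde f(y_\tau,p_\tau)-\int_0^\tau e_3$ is a martingale. Put $x_\tau=x+\tau$. Then $p$ solves \eqref{eq:riccati} with the additional drift
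\[
\Delta_\tau=y_\tau-x_\tau+e_2(y_\tau,p_\tau).
\]
Whenever we stop the process, we continue $p$ with $\Delta=0$ in order to apply Lemma \ref{lem:diff}.

The value of $f$ is known on two sets. The \emph{top} is the set $\{y\ge L/2,\ 0\le p\le\sqrt{3y}\}$. There, \eqref{eq:chernoff} with $a'=a_+(t)$, together with \eqref{eq:cubic} and \eqref{eq:Q}, gives
\[
1-f\le\nu e^{CQ}\exp\big(\theta(-\tfrac23y^{3/2}+\tfrac13p^3-yp)\big),
\]
which is negligible. The \emph{bottom} is the part of the boundary where $a=A'$. There $f$ is negligible, because $m\le\lambda_1\le A+1$ forces $u\le-1$. On the bottom we also have $p\le-\sqrt{y_+}-c/\eps$, where $y_+=\max\{y,0\}$.

For $x>0$ put $v(x,w)=x^{1/4}(w+\sqrt x)$.

\begin{prop}\label{prop:comp}
Let $a\in[a_-,A]$ and $t\le A$.
\begin{enumerate}
\item If $-L\le x\le\eps^{-4/3}$, then
\[
F(x-CQ\eps,w)-CQ^C\eps^{3/2}\le f(t,a)\le F(x+CQ\eps,w)+CQ^C\eps^{3/2}.
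\]
\item If $x\ge\eps^{-4/3}$ and $w\le0$, then $|f(t,a)-\Phi(\sqrt\beta\,v(x,w))|\le CQ^Cx^{-3/4}$.
\end{enumerate}
\end{prop}

\begin{proof}
(a) Put $\tau_1=(L-x)_+$ and $\tau_2=\tau_1+\max\{x,L\}^{-1/3}\le3L$. Let $\tau_*$ be the first time $\tau\ge\tau_1$ with $0\le p_\tau\le\sqrt{2x_\tau}$. Let $\tau'$ be the smallest of $\tau_*$, $\tau_2$, the exit time from the domain, and the first time that $\sigma|B_\tau|\ge\eps^{-1/2}$ or $|y_\tau-x_\tau|\ge1/2$.

For $\tau\le\tau'$ we have $\int_0^\tau|y|\le C(L^2+|x|^{2/3})\le C/\eps$. Since $|p|\le C/\eps$ on the domain, \eqref{eq:sde} gives
\[
\int_0^\tau p^2=w-p_\tau+\int_0^\tau(y+e_2)+\sigma B_\tau\le C/\eps .
\]
Consequently
\begin{equation}\label{eq:drift}
|y_\tau-x_\tau|\le C\int_0^\tau b\le C\eps,\qquad|\Delta_\tau|\le\bar\Delta:=CQ\eps,\qquad\int_0^\tau|e_3|\le CQ^C\eps^{3/2}.
\end{equation}
The drift of $p$ is negative when $p\ge2\eps^{-2/3}$, so $p_\tau\le w_++C\eps^{-2/3}$. The boundary $a=a_-/2$ lies above $w_++c/\eps$, and is therefore not reached. The Brownian stopping rule applies with negligible probability. By Lemma \ref{lem:diff}(a), the event $\tau'=\tau_2<\tau_*$ has probability at most $2\exp(-cL^{1/24})$.

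So, outside a negligible event, the process stops on the top or on the bottom. Optional stopping gives
\[
f(t,a)=\PP(\text{top})+O(Q^C\eps^{3/2}).
\]
By \eqref{eq:BV}, the process $F(x_\tau\pm\bar\Delta,p_\tau)$ has drift $(\Delta_\tau\mp\bar\Delta)\partial_wF$. It is thus a supermartingale for the upper sign and a submartingale for the lower sign. By Lemma \ref{lem:F}(a), its value at $\tau'$ is $1$ on the top and $0$ on the bottom, up to negligible errors. This proves (a).

(b) Let $\tau'$ be the smallest of $x^{-1/3}$, the first zero of $p$, and the time of reaching the bottom. Since $|e_1|\le C$ and $x\le C\eps^{-2}$, for $\tau\le\tau'$ we have
\[
|\Delta_\tau|\le C(Q\eps+\tau)\le\min\{1,\ CQ(x^{-1/2}+\tau)\}.
\]
By Lemma \ref{lem:diff}(a), the process stops on the top or the bottom outside a negligible event. At such a point, $f$ and $\Phi(\sqrt\beta\,v(x_{\tau'},p_{\tau'}))$ differ by a negligible amount. Lemma \ref{lem:diff}(c) gives $\E\int_0^{\tau'}|e_3|\le CQ^C\eps^{3/2}$. Since $\eps^{3/2}\le Cx^{-3/4}$, optional stopping and Lemma \ref{lem:diff}(b) finish the proof.
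\end{proof}

\subsection{Proof of Theorem \ref{thm:main}}

First let $a\in[a_-,A]$. By \eqref{eq:apriori}, $\PP(\xm\le t)$ is the average of $f$ over $\nn$ with weights $\pi_\nn(a)$, up to a negligible error. Apply Proposition \ref{prop:comp} with $a_0=a$, and average using \eqref{eq:entropy}. For $-L\le x\le\eps^{-4/3}$ the theorem follows from Lemma \ref{lem:F}(b). For $x\ge\eps^{-4/3}$ and $w\le0$ we obtain
\begin{equation}\label{eq:gauss}
\PP(\xm\le t)=\Phi(\sqrt\beta\,v(x,w))+O(x^{-3/4}),
\end{equation}
and the theorem follows from Lemma \ref{lem:F}(d).

The remaining values of $t$ follow by monotonicity. If $x<-L$, increase $t$ until $x=-L$. If $x>\eps^{-4/3}$ and $w>0$, decrease $t$ until $x=\eps^{-4/3}$ or $w=0$. By Lemma \ref{lem:F}(a), the values of $F$ at the old and the new point are both $O(\eps)$ in the first case, and both $1-O(\eps)$ in the second.

Now let $a\le a_-$. Then $w\ge c/\eps$ for all $t\in[\e-\eta,A]$, so $F(x,w)=F(x,\infty)+O(\eps)$ by Lemma \ref{lem:F}(c). Write $P^{\nu,a}=\PP(\xm\le t)$ to display the number of points. We have shown that $P^{\nu,a_-}=F(x,\infty)+O(\eps)$ for each fixed $j$. Up to negligible errors, Lemma \ref{lem:holley} gives
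\begin{equation}\label{eq:sandwich}
P^{\nu+1,0}\le P^{\nu,a}\le P^{\nu,0}\quad(0\le a\le a_-),\qquad P^{\nu,0}\le P^{\nu,a}\le P^{\nu-k,0}\quad(a\le0).
\end{equation}
In particular $P^{\nu,a_-}\le P^{\nu,0}\le P^{\nu-1,a_-}$. This proves the theorem for $a=0$, and then \eqref{eq:sandwich} proves it for all $a\le a_-$. \qed

\subsection{Proof of Theorem \ref{thm:three}}

In (a) and (b), monotonicity and Lemma \ref{lem:F}(a) allow us to assume $|T|\le L$. Let $t=\e+\eps^2T/\gamma$, so that $x=T+O(\eps)$.

In (a) we have $w\ge c\min\{|\alpha|,1/\eps\}$, and Lemma \ref{lem:F}(b),(c) apply. In (b) we have $w=-\alpha+O(\eps(1+|T|))$ by \eqref{eq:Wexp}. For bounded $w$, the interior gradient estimate for \eqref{eq:BV} bounds $|\partial_wF|$ by $C(1+|x|)$ times the oscillation of $F$ on the unit ball around $(x,w)$. So $(1+|x|)\partial_wF$ is bounded, by Lemma \ref{lem:F}(a), and (b) follows.

For (c), note that \eqref{eq:gauss} also holds for $1\le x\le\eps^{-4/3}$ and $w\le0$, by Theorem \ref{thm:main} and Lemma \ref{lem:F}(d). We may assume that $\alpha$ is large and $|T|\le\alpha^{1/2}$. Put $t=\zeta+T(N|\Gf''(\zeta)|)^{-1/2}$, enlarging $A$ if necessary. We have $\zeta-\e\asymp\eps^2\alpha^2$. For bounded $y>\e$ we have $|\Gf''(y)|\asymp(y-\e)^{-1/2}$ and $|\Gf'''(y)|\le C(y-\e)^{-3/2}$. Hence $x\asymp\alpha^2$, and Taylor's formula and \eqref{eq:cubic} give, with $v=v(x,w)$,
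\[
T^2\big(1+O(|T|\alpha^{-3/2})\big)=2N\big(\Gf(\zeta;a)-\Gf(t;a)\big)=\beta v^2\big(1-\tfrac13vx^{-3/4}\big).
\]
At $T=0$ we have $w=-\sqrt x$. The display excludes $w=0$ in our range of $T$, so $w<0$, that is, $vx^{-3/4}<1$. Also $v$ has the sign of $T$. Therefore $\sqrt\beta\,v=T(1+O(|T|\alpha^{-3/2}))$, and \eqref{eq:gauss} gives (c). \qed

\subsection{Proof of Theorem \ref{thm:sharp}}

(a) Let $(x,w)$ lie in a compact set. Repeat the proof of Proposition \ref{prop:comp}(a), stopping also when $\sigma|B_\tau|\ge L$ or $p_\tau=-L$. The first event has negligible probability. The level $p=-L$ serves as the new bottom: there $F$ is negligible, and $f=O(Q^C\eps^{3/2})$ by Proposition \ref{prop:comp}(a).

Now $|y|,|p|\le CL$ until the process stops, so $\int b\le CL^2\eps^{3/2}=C\eps^{13/10}$. By the last assertion of Proposition \ref{prop:pde}, $\mathsf k=\mathsf k(\e,a_*)+O(Q^CL\eps)$ along the path. So $\Delta_\tau=\eps\mathsf k(\e,a_*)+O(Q^C\eps^{13/10})$. The same comparison, with Lemma \ref{lem:F}(b), gives
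\[
f=F(x+\eps\mathsf k(\e,a_*),w)+O(Q^C\eps^{13/10}).
\]
Let $\mathsf k_n$ be the average of $\mathsf k(\e,a_*)$ over those $\nn$ with $\pi_\nn\ge n^{-2}$. It is bounded by \eqref{eq:entropy}, and
\[
\PP(\xm\le t)=F(x,w)+\eps\mathsf k_n\,\partial_xF(x,w)+O(\eps^{13/10}).
\]
By \eqref{eq:Wexp}, $x=T+O(\eps^2)$ and $w=-\alpha+\eps V''(\e)(T+\alpha^2)/(4\gamma^2)+O(\eps^2)$. This gives the expansion.

For $V(y)=y^2/2$ we have $\kappa=1$, $\zeta=a+1/a$ and $\E m=a$. So $n(\bar z-\zeta)=-j/a$ up to a negligible error. At $(\e,a_*)=(2,1)$ we have $W_a=1$, $W_{aa}=-\frac12$ and $W_t=-\frac14$. Then \eqref{eq:k} gives $\mathsf k=j+\frac14+\frac1\beta$.

(b) Suppose that along a subsequence some choice of $c_1,c_2$ gives an error $o(\eps)$. By convergence of types, $(c_1,c_2)\to(1,0)$. Comparing with (a) at two points where $\partial_xF>0$ shows that $|c_1-1|+|c_2|=O(\eps)$. Passing to a further subsequence, we find constants $c_3,c_4$ such that
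\[
(T+\alpha^2)\,\partial_wF(T,-\alpha)=(c_3T+c_4)\,\partial_xF(T,-\alpha)\qquad\text{for all }T .
\]
So $\partial_wF\le C\partial_xF$ at $w=-\alpha$ for large $x$.

Start \eqref{eq:riccati} at $w+r$, with $r>0$ small and $x$ large. The drift is at least $x/2$ on $[w,w+1]$, so $p$ reaches $w+1$ before $w$ with probability at least $1-e^{-\theta xr/2}$. By \eqref{eq:hit} it then avoids $w$ forever with probability at least $1/2$. Since $F$ increases in $x$,
\[
1-F(x,w+r)\le\big(1-\tfrac12(1-e^{-\theta xr/2})\big)(1-F(x,w)).
\]
Thus $\partial_wF\ge\frac14\theta x(1-F)$. It follows that $\partial_xF\ge cx(1-F)$, and so
\[
1-F(x,\infty)\le1-F(x,-\alpha)\le Ce^{-cx^2}.
\]
This contradicts the tail $1-F(x,\infty)=\exp(-\frac23\beta x^{3/2}(1+o(1)))$ of \cite[Theorem 1.3]{RRV}. \qed

\section{When $V$ is not convex}\label{sec:nonconvex}

\subsection{The law near the edge}

For small $\eta$ we have $V''>\g''$ on $(\e,\e+2\eta]$. Add to $V$ a smooth convex function that vanishes on $(-\infty,\e+\eta]$, chosen so that the sum $\tilde V$ satisfies $\tilde V''>\g''$ on $(\e,\infty)$. Then $\tilde V'>2\g'$ there, so $\tilde V$ is regular and has equilibrium measure $\mu$.

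The proof of Theorem \ref{thm:main} uses convexity only through $V''>\g''$. It uses analyticity only near $\bar J$ and through \eqref{eq:S}. The bound \eqref{eq:S} holds for $\tilde V$. Indeed, $\tilde V\ge V$ with equality on $(-\infty,\e+\eta]$, so by Lemma \ref{lem:conf}(b) the density for $\tilde V$ at $a=0$ is at most twice that for $V$. Hence Theorem \ref{thm:main} applies to $\tilde V$.

Choose $\eta'$ with $\zeta(a_*+\eta')<\e+\eta$. By Lemma \ref{lem:F}(a),(d), the event $\xm\le\e+\eta$ has probability $1-O(\eps)$ for $\tilde V$ when $a\le a_*+\eta'$. Conditionally on this event the two models coincide. This proves the first statement of Theorem \ref{thm:nonconvex}(a).

\subsection{The density away from the edge}

Let $a\in[a_-,A']$, with $a_->0$ small and $A'$ large, and put $s=Na$. Let $\PP'$ be the law of $\nu-1$ points $\lambda'=(\lambda_2,\dots,\lambda_\nu)$ without source. The joint law of $\lambda_1=t$ and $\lambda'$ is
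\[
C_n\,e^{-NV(t)}\prod_{i\ge2}|t-\lambda_i|^\beta\,\tilde I\;1_{t>\lambda_2}\,dt\,d\PP',\qquad\tilde I=s^{\nu\theta-1}I(s)/\Gamma(\nu\theta),
\]
where $C_n$ is a normalizing constant. As a function of $s$, $\tilde I$ is the convolution of the functions $s^{\theta-1}e^{\lambda_is}/\Gamma(\theta)$. So for $y\ge t$ with $y>\lambda_2$,
\begin{equation}\label{eq:gamma}
\tilde I=\frac{e^{sy}}{\Gamma(\theta)}\prod_{i\ge2}(y-\lambda_i)^{-\theta}\;\E\big[(s-S_y)_+^{\theta-1}e^{-(y-t)(s-S_y)}\big],\qquad S_y=\sum_{i\ge2}\frac{\Gamma_i}{y-\lambda_i}.
\end{equation}
Here the $\Gamma_i$ are independent Gamma$(\theta)$ variables, and the integrand is zero when $S_y\ge s$.

Let $\Omega$ be the event that all points of $\lambda'$ are within $\delta$ of $J$ and that $\Lambda\le\delta_1n$, with $\Lambda$ computed from $\lambda'$. By Lemma \ref{lem:conf}, we may restrict to $\Omega\cap\{|t|\le K\}$ at the cost of $O(e^{-cn})$. On $\Omega$, for bounded $y\ge\e+2\delta$, the sum $S_y$ has a bounded density, mean $N\g'(y)+O(\Lambda)$ and variance $O(N)$. Its deviations of order $N$ are exponentially unlikely. Below, $o(1)$ tends to zero as $n\to\infty$, then $\delta_1\to0$, then $\delta\to0$.

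To bound $C_n$, drop the indicator $1_{t>\lambda_2}$, which multiplies the total mass by $\nu$. Then restrict to $\Omega$ and $t\in[\e-\delta,\e]$, and take $y=c(a)+2\delta$. We have $a>\g'(y)$ and $(y-t)(a-\g'(y))=o(1)$. So \eqref{eq:gamma} and \eqref{eq:one} give
\begin{equation}\label{eq:Cn}
C_n\le\exp\big(-N(\Hf(c(a);a)-o(1))\big).
\end{equation}
Next take $y=\max\{t,c(a),\e+2\delta\}$. The expectation in \eqref{eq:gamma} is at most $n^C$. By \eqref{eq:one}, the density of $\lambda_1$ on $\Omega$ is at most
\begin{equation}\label{eq:upper}
C_n\exp\big(N(2\Re\g(t)-V(t)-\ell+\Hf(y;a)+o(1))\big).
\end{equation}

For $t\ge\e+\eta$, the two bounds together give the exponent $\Gf(t;a)-\Hf(c(a);a)$ if $t\ge c(a)$, and $\Gf(t;a)-\Hf(t;a)$ if $t\le c(a)$. In both situations of Theorem \ref{thm:nonconvex}(a) this exponent is negative, uniformly by compactness, once $\eta'$ is small enough. The range $a\le a_-$ follows from \eqref{eq:sandwich}. This completes the proof of (a).

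For (b), let $|t-t_*|\le\eta$ and take $y=t$. Since $a-\g'(t)\ge c$, the expectation in \eqref{eq:gamma} equals $(N(a-\g'(t)))^{\theta-1}(1+O((1+\Lambda)N^{-1/2}))$. Also
\[
\prod_{i\ge2}(t-\lambda_i)^\theta=\exp\big(N\g(t)+\theta\,\fl(\log(t_*-\cdot))+O(|t-t_*|\Lambda)\big).
\]
Average over $\Omega$ using Lemma \ref{lem:conf}(a). The density of $\lambda_1$ on $\Omega$ is then
\[
C_n'\,e^{N\Gf(t;a_0)}\big(1+O(|t-t_*|+N^{-1/2})\big),\qquad C_n'\asymp N^{\theta-1}C_n .
\]
Since $\Gf(t_*;a_0)\ge\Hf(c(a_0);a_0)$, comparison with \eqref{eq:upper} shows that $\PP(|\xm-t_*|\le\eta)\ge e^{-o(n)}$. So the complement of $\Omega$ is negligible even after conditioning. The total variation bound now follows from Taylor's formula for $\Gf$ at $t_*$. If $a_0>\mathbf a_c$ and the maximizer is unique, \eqref{eq:upper} shows that the rest of the line has exponentially small probability. \qed

\section{Estimates for the ensemble and for the diffusion}\label{sec:aux}

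\subsection{The ensemble}

Lemmas \ref{lem:holley} and \ref{lem:conf} do not require convexity. Write $\lambda^{\nu,a}$ for the vector $\lambda$ in \eqref{eq:model}, with $N$ fixed, and $\preceq$ for coordinatewise stochastic domination.

\begin{lemma}\label{lem:holley}
There is $k=k(\beta)$ such that the following hold. For $a=0$ one can take $k=1$.
\begin{enumerate}
\item If $a\ge0$, then $\lambda^{\nu,0}\preceq\lambda^{\nu,a}$ and $(\lambda^{\nu,a}_i)_{i>k}\preceq\lambda^{\nu-k,0}$.
\item If $a\le0$, then $\lambda^{\nu,a}\preceq\lambda^{\nu,0}$ and $\lambda^{\nu-k,0}\preceq(\lambda^{\nu,a}_i)_{i\le\nu-k}$.
\item If $0\le a\le1/(4K)$, $n$ is large, and all points are conditioned to lie in $[-K,K]$, then $\lambda^{\nu,a}\preceq(\lambda_i^{\nu+1,0})_{i\le\nu}$.
\end{enumerate}
\end{lemma}

\begin{proof}
By Holley's inequality \cite{KR}, a density $\phi_1$ dominates a density $\phi_2$ if $\phi_1(\lambda\vee\lambda')\phi_2(\lambda\wedge\lambda')\ge\phi_1(\lambda)\phi_2(\lambda')$ for all $\lambda,\lambda'$. The density of $\lambda^{\nu,0}$ satisfies this with $\phi_1=\phi_2$, because $\log(\lambda_i-\lambda_l)$ has positive mixed derivative. So multiplying it by an increasing function raises the law, and multiplying it by a decreasing function lowers the law.

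In (a), $I$ is increasing. Given the top $k$ points, the others have the law of $\lambda^{\nu-k,0}$ multiplied by $I\prod_{l\le k<i}(\lambda_l-\lambda_i)_+^\beta$. By Lemma \ref{lem:I}(a), this factor is decreasing when $\beta k\ge C_\beta$. Part (b) follows by reflection.

In (c), given the lowest point $y$ of $\lambda^{\nu+1,0}$, the others have the law of $\lambda^{\nu,0}$ multiplied by $\prod_i(\lambda_i-y)_+^\beta$. Each factor has logarithmic derivative at least $\theta/K$ where it is positive. Lemma \ref{lem:I}(b) now gives Holley's condition.
\end{proof}

We use the following consequence of Shcherbina's theorem \cite[Theorem 2 and the discussion after it]{S}. For a regular real analytic $V$, with $a=0$ and $\nu=n$,
\begin{equation}\label{eq:S}
\sup_n\E e^{\fl(\varphi)}<\infty\qquad\text{whenever $\varphi$ and its first six derivatives are bounded.}
\end{equation}

\begin{lemma}\label{lem:conf}
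Fix $A'$. If $K$ is large, the following hold for each $\delta>0$, uniformly in $a\in[0,A']$.
\begin{enumerate}
\item $\E e^{\fl(\varphi)}\le C(\varphi)$ for compactly supported $\varphi\in C^6$, and $\E e^{c\Lambda}\le C$.
\item With probability $1-O(e^{-cn})$, we have $\e-\delta\le\lambda_1\le K$, and every $\lambda_i$ with $i\ge2$ is within $\delta$ of $J$. If $a=0$, so is $\lambda_1$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) For bounded increasing $\varphi$, Lemma \ref{lem:holley} places $\sum\varphi(\lambda_i^{\nu,a})$ stochastically between the two variables $\sum\varphi(\lambda_i^{n,0})\pm C\|\varphi\|_\infty$. A compactly supported $\varphi$ is a difference of two such functions. So \eqref{eq:S} and the Cauchy--Schwarz inequality give the first bound.

By the uniform boundedness principle, the exponential Orlicz norm of $\fl(\varphi)$ is at most $C\|\varphi\|_{C^6}$ for $\varphi$ supported in a fixed interval. Expansion in a Fourier series gives $\Lambda\le C\sum_{k\ge1}k^{-8}|\fl(\varphi_k)|$, where the $\varphi_k$ are smoothly cut off trigonometric functions with $\|\varphi_k\|_{C^6}\le Ck^6$. This gives the second bound.

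(b) Forget the ordering and condition on all points but one. The remaining point $y$ has density proportional to $e^{-NV(y)}\prod_i|y-\lambda_i|^\beta\,I$. Suppose that $|y|>K$ and that $y$ has the largest modulus. Then the product is at most $(2|y|)^{\beta\nu}$, whereas its integral over $[0,1]$ is at least $e^{-Cn}$ by Jensen's inequality. Since $0\le\partial_y\log I\le NA'$,
\[
\PP(\max_i|\lambda_i|>K)\le e^{Cn}\int_{|y|>K}(2|y|)^{\beta\nu}e^{-NV(y)+NA'|y|}\,dy\le e^{-n}
\]
for large $K$.

By (a), we may now assume that the other points lie in $[-K,K]$ and have $\Lambda\le\delta_1n$. Then, for $|y|\le K$ and any fixed interval $J'\subset J$,
\begin{equation}\label{eq:one}
\prod_i|y-\lambda_i|^\beta\le e^{N(2\Re\g(y)+o(1))},\qquad\int_{J'}e^{-NV(y)}\prod_i|y-\lambda_i|^\beta\,dy\ge e^{N(\ell-o(1))},
\end{equation}
where $o(1)\to0$ as $n\to\infty$ and then $\delta_1\to0$. The first bound follows by approximating the logarithm from above by smooth functions. The second follows from Jensen's inequality.

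By Lemma \ref{lem:I}(a), the value of $I$ at a point $y$ below the largest of the other points is at most $n^C$ times its minimum over $[-K,K]$. By regularity and \eqref{eq:one}, it is therefore exponentially unlikely that $y$ is farther than $\delta$ from $J$ without being the largest point. If $a=0$, then $I=1$ and the last restriction is not needed. Finally, $\lambda_1<\e-\delta$ would force $\Lambda\ge cn$.
\end{proof}

In the next two lemmas $V$ is convex on $(\e,\infty)$, and the notation is that of Section \ref{sec:fill}.

\begin{lemma}\label{lem:u}
Uniformly in $a\in\cI$, $\E[\Theta e^{cNu^2}]\le C$.
\end{lemma}

\begin{proof}
Let $s=Na$ and $0<r<1$. Markov's inequality for $e^{-rsm}$ and Lemma \ref{lem:I}(c) give
\[
\PP(z<\lambda_1-\delta\mid\lambda)\le\nu\,e^{-rs\delta-r\nu\theta}(1-r)^{-\nu\theta}.
\]
This is $O(e^{-cn})$ for small $r$. So $z\ge\e-2\delta$ with probability $1-O(e^{-cn})$. On the support of $\Theta$ the variable $u$ is bounded, and $-u\cP(a,z)\ge cu^2$ when $z\ge\e-2\delta$, by Lemma \ref{lem:XW}(a). Now \eqref{eq:id3} with $t=\infty$ and $\chi=N^{k-1}u^{2k-1}$ gives
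\[
\E[\Theta(Nu^2)^k]\le C\,\E[\Theta(k+\Lambda)(Nu^2)^{k-1}]+(CN)^ke^{-cn}.
\]
Young's inequality and Lemma \ref{lem:conf}(a) yield $\E[\Theta(Nu^2)^k]\le(Ck)^k$ for all $k\ge1$.
\end{proof}

The next lemma is the classical inversion of the operator $\Xi$, in the form that we need.

\begin{lemma}\label{lem:inv}
Let $\varphi_a=D_{V'}(\zeta(a),\cdot)$. For small $\delta$ there is $\psi_a(y)$, smooth on $\cI\times\bigcup O_i$, such that $\Xi\psi_a-\varphi_a$ is constant on each $O_i$.
\end{lemma}

\begin{proof}
The function $\varphi_a$ is analytic in a complex neighborhood of $\bar J$ that does not depend on $a$. Add a constant on each component so that the result $\varphi$ satisfies $\oint\varphi(y)y^kR(y)^{-1/2}dy=0$ for $0\le k<d$. Here the contour consists of one loop around each interval. This is possible in exactly one way, since a nonzero polynomial of degree less than $d$ cannot vanish in each of $d$ disjoint intervals. Inside the contour define
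\[
\psi(y)=\frac1{2\pi i\,h(y)}\oint\frac{\varphi(y')\,dy'}{R(y')^{1/2}(y'-y)} .
\]
Shrinking the contour shows that $\Sigma=\varphi-hR^{1/2}\psi$ extends analytically to $\mathbb C\setminus\bar J$, is bounded, and is $O(1/y)$ at infinity. Its jump across $J$ is $-4\pi i\Psi\psi$. So $\Sigma(y)=2\int\psi(y')(y-y')^{-1}d\mu(y')$, and $\Xi\psi=(V'-2\g')\psi+\Sigma=\varphi$ near $\bar J$. On $(\e,\infty)$, where $V'>2\g'$, extend $\psi$ by the formula $\psi=(\varphi-\Sigma)/(V'-2\g')$.
\end{proof}

\subsection{The diffusion}

\begin{lemma}\label{lem:diff}
Let $x$ be large and $x_\tau=x+\tau$. Let $dp=(x_\tau-p^2+\Delta_\tau)d\tau+\sigma\,dB$, where $\Delta$ is adapted and $|\Delta|\le1$. Let $\tau_*$ be the first time at which $p_\tau\in[0,\sqrt{2x_\tau}]\cup\{-\infty\}$. Let $\tau'\le\tau_*$ be a stopping time, and put $v_\tau=x_\tau^{1/4}(p_\tau+\sqrt{x_\tau})$.
\begin{enumerate}
\item For every $p_0$ and $\tau$, $\ \PP(\tau_*>\tau)\le2\exp(-cx^{3/8}\tau)$.
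\item If $p_0\le0$ and $|\Delta_\tau|\le Q(x^{-1/2}+\tau)$ with $Q\ge1$, then $|\E\Phi(\sqrt\beta\,v_{\tau'})-\Phi(\sqrt\beta\,v_0)|\le CQx^{-3/4}$.
\item If $p_0\le0$, $\tau'\le1$ and $|p|\le P$ on $[0,\tau']$, then $\E\int_0^{\tau'}|x_\tau-p_\tau^2|\,d\tau\le C(\sqrt x+P)$.
\end{enumerate}
\end{lemma}

\begin{proof}
While $p>\sqrt{2x_\tau}$, the process $1/p$ has drift at least $1/3$. So $\E\tau_*\le3x^{-1/2}$ if $p_0>0$. Now let $p_0\le0$. By It\^o's formula,
\[
dv=\sqrt{x_\tau}\,(b_1v+b_0)\,d\tau+\sigma x_\tau^{1/4}dB,\qquad b_1=2-vx_\tau^{-3/4}+\tfrac14x_\tau^{-3/2},\quad b_0=\Delta_\tau x_\tau^{-1/4}+\tfrac12x_\tau^{-3/4}.
\]
Before $\tau_*$ we have $b_1\ge\max\{1,|v|x_\tau^{-3/4}\}$, and $b_0$ is small. The drift of $\phi(v_\tau)$ is $\sqrt{x_\tau}\,\mathcal A\phi$, where $\mathcal A=\frac12\sigma^2\partial_v^2+(b_1v+b_0)\partial_v$. For $\phi_r=(v^2+5\sigma^2)^r$,
\[
\mathcal A\phi_r=r\phi_{r-1}\Big(\sigma^2+2b_1v^2+2b_0v+\frac{2\sigma^2(r-1)v^2}{v^2+5\sigma^2}\Big).
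\]
For $r=-\frac1{12}$ and $r=\frac12$, the expression in parentheses is at least $\frac12\sigma^2+b_1v^2$.

Take $\phi=\phi_{-1/12}$. Then $\mathcal A\phi\le-cb_1\phi$ and $b_1\phi\ge cx_\tau^{-1/8}$. Since $\phi$ is bounded,
\begin{equation}\label{eq:lyap}
\E\tau_*\le Cx^{-3/8},\qquad\E[\phi(v_\tau);\ \tau<\tau_*]\le Ce^{-c\sqrt x\,\tau}.
\end{equation}
The bounds on $\E\tau_*$ also hold for the remaining time, conditionally on the past at any fixed time. Iterating Markov's inequality gives (a).

Since $\sigma^2\beta=4$, we have $\mathcal A\,\Phi(\sqrt\beta\,v)=\sqrt\beta\,\Phi'(\sqrt\beta\,v)((b_1-2)v+b_0)$. This is at most $CQx^{-3/4}(1+\sqrt x\,\tau)\phi(v)$ in absolute value. Integrating in $\tau$ with \eqref{eq:lyap} gives (b).

Finally, $\sqrt{x_\tau}\,\mathcal A\phi_{1/2}\ge c\sqrt{x_\tau}\,b_1|v|\ge cx^{1/4}|x_\tau-p^2|$, while $\phi_{1/2}(v_{\tau'})\le Cx^{1/4}(\sqrt x+P)$. This gives (c).
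\end{proof}

\begin{lemma}\label{lem:F}
The function $F$ has the following properties.
\begin{enumerate}
\item For $x\le0$, $F(x,\infty)\le Ce^{-c|x|}$. For $w\le-2\sqrt{x_+}$, $F(x,w)\le Ce^{-cw^2}$. For fixed $w_0$ and $k$, $1-F(x,w)\le Cx^{-k}$ when $w\ge w_0$ and $x\ge1$.
\item $0\le\partial_xF\le C$ on $\R^2$.
\item $0\le F(x,\infty)-F(x,w)\le C/w$ for $w>0$.
\item $|F(x,w)-\Phi(\sqrt\beta\,x^{1/4}(w+\sqrt x))|\le Cx^{-3/4}$ for $x\ge1$ and $w\le0$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $\tau_e$ be the time at which the solution of \eqref{eq:riccati} reaches $-\infty$, and put $\hat p=p-\sigma B$.

(a) On the event $\sigma\sup_{[0,1]}|B|\le1$ we have $\hat p'\le x+2-\hat p^2/2$ on $[0,1]$. If $x\le-C$, this forces $\tau_e<1$ from every starting point. The event has positive probability, and iteration gives the first bound.

For the second bound, let $|w|$ be large. On the event $\sigma\sup_{[0,1]}|B|\le|w|/10$ we have $\hat p'\le-\hat p^2/2$, so again $\tau_e<1$.

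For the third bound, let $x$ be large. While $p\ge w_0-1$, the process $(w_0-p)_+^{k+3}$ has drift at most $C(x+\tau)^{-k-1}$. Hence
\begin{equation}\label{eq:hit}
\PP(p\text{ ever reaches }w_0-1)\le Cx^{-k}\qquad\text{if }p_0\ge w_0 .
\end{equation}

(b) We claim that $\PP(\tau<\tau_e<\infty)\le C(1+\tau)^{-6}$, uniformly in $(x,w)$. Let $\tau$ be large. If $x\le-\tau/3$, the claim follows from the first argument in (a). Otherwise $x+\tau/2\ge\tau/6$. Apply Lemma \ref{lem:diff}(a) from time $\tau/2$. Except with probability $Ce^{-c\tau}$, either $\tau_e\le\tau$ or $p$ visits $[0,\infty)$ during $[\tau/2,\tau]$. In the second case \eqref{eq:hit} applies, and the claim follows.

A change of $x$ is a change of the drift of $B$. By Girsanov's theorem, $\partial_x\PP(\tau_e\le\tau)=\sigma^{-1}\E[B_{\tau_e};\tau_e\le\tau]$. By the Cauchy--Schwarz and Doob inequalities, this is at most
\[
C\sum_{k\ge0}(k+1)^{1/2}\,\PP(k<\tau_e<\infty)^{1/2}\le C
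\]
in absolute value. Let $\tau\to\infty$.

(c) By (a) we may assume that $w$ is large and $x\le w^2/4$. Start $p$ at $w'>w$, and let $\tau_w$ be the hitting time of $w$. Until $\min\{\tau_w,1\}$ the process $1/p$ has drift at least $1/2$, so $\E\min\{\tau_w,1\}\le2/w$. By the strong Markov property and (b), $F(x,w')\le F(x,w)+C\,\E\min\{\tau_w,1\}$. Let $w'\to\infty$.

(d) We may assume that $x$ is large. Apply Lemma \ref{lem:diff}(b) with $\Delta=0$ and $\tau'=\tau_*$. At $\tau_*$, the bounded martingale $F(x_\tau,p_\tau)$ and the process $\Phi(\sqrt\beta\,v_\tau)$ are either both $0$ or both $1-O(1/x)$.
\end{proof}

\end{document}
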